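\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem}

\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\LP}{\mathcal{L}}
\newcommand{\norm}[1]{\| #1 \|_\infty}

\begin{document}

\title{A Short Proof that Extinction Probabilities of\\
Multi-Type Branching Processes\\
Can Be Approximated in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Etessami, Stewart and Yannakakis that
the least fixed point $q^*$ of a probabilistic polynomial system can be
approximated within $2^{-j}$, on a Turing machine, in time polynomial in $j$
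and the size of the system.

The proof rests on two observations. A Newton step \emph{squares} the ratio of
the distance from $q^*$ to the distance from the all-ones vector $\one$. And
$q^*<\one$ holds exactly when an explicit system of \emph{linear} inequalities
is feasible, in which case any vertex of that system bounds $q^*$ away from
$\one$. No spectral theory is used, even for the preprocessing, and the bounds
on iterations and working precision are better than the original ones.
\end{abstract}

\section{Introduction}

A \emph{multi-type branching process} models a population in which every
individual independently produces a random multiset of children, with a
distribution determined by its type \cite{Harris}. Let $P_i(x)$ be the
generating polynomial of the offspring of type $i$, and let $q^*_i$ be the
probability that the descendants of one such individual die out. Then $q^*$ is
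the least non-negative solution of $x=P(x)$. The termination probabilities of a
\emph{stochastic context-free grammar} have the same description \cite{EY}.
In both cases each $P_i$ has non-negative coefficients with sum at most $1$.
Such a system is called a \emph{probabilistic polynomial system} (PPS), and
$q^*$ is its \emph{least fixed point} (LFP). Since $q^*$ may be irrational, the
computational task is to approximate it. The following theorem, in which $|P|$
is the size of the system, settled the complexity of this task.

\begin{mainthm}[Etessami, Stewart and Yannakakis \cite{ESY}]
Given any PPS $x=P(x)$ and an integer $j\ge1$, a rational vector $v$ with
$\zero\le v\le q^*$ and $\norm{q^*-v}\le 2^{-j}$ can be computed in time
polynomial in $|P|$ and $j$ in the Turing model.
\end{mainthm}

\medskip
{\bf Previous Work.}
Etessami and Yannakakis \cite{EY} proved that a decomposed Newton's method
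converges to $q^*$. They also showed how to find the coordinates with
$q^*_i\in\{0,1\}$ in polynomial time, using the spectral radius criterion for
extinction together with linear programming. Esparza, Gaiser and Kiefer
\cite{EGK} later gave a strongly polynomial test for $q^*=\one$. Esparza,
Kiefer and Luttenberger \cite{EKL} showed that Newton's method can need
exponentially many steps. They also showed that each step halves an error bound
expressed as a multiple of a \emph{cone vector} of the Jacobian at $q^*$.

The algorithm of \cite{ESY} removes the coordinates equal to $0$ or $1$, by
appeal to \cite{EY}, and then runs Newton's method, rounding down after each
step.\footnote{Theorem numbers and comparisons refer to the full arXiv version
of \cite{ESY}.} Its analysis shows that $\one-q^*$ is a cone vector, and uses
Perron--Frobenius theory to show that the steps are defined. The longest part
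is the bound $1-q^*_i\ge 2^{-4|P|}$. This is proved first for one coordinate of
a strongly connected system, with separate arguments according to whether
$I-P'(\one)$ is singular, and is then propagated along paths of the dependency
graph. The outcome is that $4|P|+j$ exact steps give error at most $2^{-j}$. An
addendum imports a matrix norm bound from \cite{BMDP} to show that $32|P|+2+2r$
exact steps give error at most $2^{-2^r}$. The extensions in \cite{BMDP,SEY}
build on the analysis in \cite{ESY}, and we know of no earlier simplification
of it.

\medskip
{\bf Our Results.}
We keep the rounded Newton iteration of \cite{ESY} and prove the theorem from
first principles, in three steps.

1. When $\zero<q^*<\one$, the Newton operator $\N$ satisfies, for
$\zero\le z\le q^*$,
\[
q^*-z\le\theta(\one-z)\quad\Longrightarrow\quad
q^*-\N(z)\le\theta^2(\one-\N(z)).
\]
To see this one evaluates a single identity at $q^*$ and at $\one$. So the
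error after $k$ steps is at most $\norm{q^*}^{2^k}$, and there is no need to
analyze a linear phase and a quadratic phase separately.

2. We write down at most $2n$ linear inequalities, for a system with $n$
variables, that are feasible exactly when $q^*<\one$. A vertex of the feasible
region yields $1-q^*_i\ge 2^{-2|P|}$ for all $i$ at once. The same inequalities
find the coordinates with $q^*_i=1$. Thus one lemma replaces both the longest
argument in the original proof and the preprocessing theorem that it cites.

3. Rounding errors accumulate as a geometric series. It follows that
$2|P|+\lceil\log_2(j+1)\rceil$ steps, rounded to $2|P|+j+2$ bits, give error at
most $2^{-j}$. In \cite{ESY} both numbers are $4|P|+j+2$.

Besides the theorem above, we recover the explicit bounds of Theorems 3.2,
3.12, 4.2 and C.4 of \cite{ESY}. We do not revisit its applications to parsing
and to decision problems. Beyond elementary linear algebra we use only two
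textbook facts \cite{Schrijver}: a non-empty polyhedron in the non-negative
orthant has a vertex, and systems of rational linear equations or inequalities
can be solved in polynomial time.

Several ingredients are borrowed. Measuring errors, including rounding errors,
against $\one-q^*$ is the idea of \cite{ESY}. The cases $y=q^*$ and $y=\N(z)$
of identity (\ref{eq:newton}) below are standard; see \cite[Section 7]{Poloni}.
Step 1 is a multivariate analogue of the observation of Schr\"oder and Cayley
\cite{Schroeder,Cayley} that Newton's method for a scalar quadratic with roots
$a,b$ squares $(z-a)/(z-b)$. Lemma \ref{lem:inverse} is known
\cite[Theorem 3.6]{ESY}, and we prove it by the usual maximum principle.
Bounding $q^*$ by a vector $z$ near $\one$ with $P(z)\le z$ appears in
\cite{EGK}, and the bottom-up order of the preprocessing is that of \cite{EY}.

Section 2 fixes notation, Section 3 carries out steps 1 and 2, and Section 4
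treats rounding and preprocessing. The appendix contains the routine reduction
to normal form.

\section{Definitions and Background}

Inequalities between vectors or matrices, including strict ones, are meant in
every entry. A {\bf\em probabilistic polynomial system} $x=P(x)$ consists of
equations $x_i=P_i(x_1,\dots,x_n)$, $i=1,\dots,n$, where each polynomial $P_i$
has non-negative rational coefficients and $P_i(\one)\le1$. Polynomials are
given as lists of their non-zero terms, with numerators, denominators and
exponents in binary. Let $s_i$ be one plus the number of bits in the non-zero
coefficients and non-zero exponents of $P_i$. As in \cite{ESY}, the size of the
system is $|P|=\sum_i s_i$.

The \emph{dependency graph} has an edge from $i$ to $l$ when $x_l$ occurs in
$P_i$. A set of indices is \emph{closed} if no edge leaves it. A \emph{bottom
component} is a closed strongly connected component. Every non-empty closed set
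contains one.

The map $P$ is monotone on non-negative vectors and maps $[0,1]^n$ to itself.
So the iterates $P^k(\zero)$ increase to a fixed point $q^*\in[0,1]^n$.
Induction on $k$ gives three facts.
\begin{itemize}
\item[(F1)] If $z\ge\zero$ and $P(z)\le z$, then $q^*\le z$. In particular
$q^*$ is the {\bf\em least fixed point}.
\item[(F2)] The equations indexed by a closed set $S$ form a PPS,
$x_S=P_S(x_S)$, with LFP $q^*_S$.
\item[(F3)] If we \emph{eliminate} some variables, by deleting their equations
and substituting their values in $q^*$ elsewhere, then the LFP is unchanged on
the remaining variables. (The new iterates lie between the old ones and $q^*$.)
\end{itemize}

A PPS is in \emph{simple normal form} (SNF) if each $P_i$ is either a
\emph{product} $x_lx_m$, possibly with $l=m$, or is \emph{linear}, that is,
$P_i(x)=p_{i,0}+\sum_{l=1}^n p_{i,l}x_l$. A linear $P_i$ is \emph{leaky} if
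$P_i(\one)<1$. Eliminating variables of value $0$ or $1$ preserves SNF. The
following standard reduction is proved in the appendix.

\begin{prop}[cf.\ \cite{EY,ESY}]\label{prop:snf}
Given a PPS, one can in polynomial time find the zero coordinates of its LFP,
and construct a PPS in SNF whose LFP is positive and includes all the other
coordinates.
\end{prop}

\section{Quadratic convergence of Newton's method on PPSs}\label{sec:exact}

Let $x=P(x)$ be in SNF, let $B(z)$ be the Jacobian matrix of $P$ at $z$, and put
\[ u:=\one-q^*. \]
Whenever $I-B(z)$ is invertible, the Newton operator is defined by
\[ \N(z):=z+(I-B(z))^{-1}(P(z)-z). \]

\begin{thm}[{\bf Main Theorem of Section \ref{sec:exact}}]\label{thm:exact}
Let $x=P(x)$ be a PPS in SNF with $\zero<q^*<\one$. Then the iterates
$x^{(0)}:=\zero$, $x^{(k+1)}:=\N(x^{(k)})$ are defined, lie between $\zero$ and
$q^*$, and for all integers $k,r\ge0$ satisfy
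\[
\norm{q^*-x^{(k)}}\le\norm{q^*}^{2^k}
\qquad\text{and}\qquad
\norm{q^*-x^{(2|P|+r)}}\le e^{-2^r}.
\]
\end{thm}

The proof takes three lemmas. Let $Q$ be the quadratic part of $P$: thus
$Q_i(d)=d_ld_m$ if $P_i=x_lx_m$, and $Q_i(d)=0$ if $P_i$ is linear. Both $B$
and $Q$ are non-negative and monotone on non-negative vectors, and
$Q(\theta d)=\theta^2Q(d)$. Expanding the products gives, for all $y$ and $z$,
\begin{equation}\label{eq:taylor}
P(y)=P(z)+B(z)(y-z)+Q(y-z).
\end{equation}

\begin{lem}\label{lem:inverse}
If $\zero<q^*<\one$ and $\zero\le z\le q^*$, then $I-B(z)$ has a non-negative
inverse.
\end{lem}

\begin{proof}
We show that $(I-B(z))y\ge\zero$ implies $y\ge\zero$. Applied to $\pm y$ in the
kernel, this gives invertibility. Applied to the columns of the inverse, it
gives non-negativity.

Suppose that $(I-B(z))y\ge\zero$ but $y$ has a negative coordinate. Take the
least $t>0$ for which $d:=y+tu\ge\zero$, and let
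$S:=\{i: d_i=0\}\ne\emptyset$. Using (\ref{eq:taylor}) to expand $P(\one)$
around $q^*$, we get
\[
(I-B(z))d\;\ge\;t\,(I-B(q^*))u\;=\;t\,\bigl(\one-P(\one)+Q(u)\bigr).
\]
For $i\in S$ this says that $(B(z)d)_i+t(1-P_i(\one))+tQ_i(u)\le0$. The three
terms are non-negative, so all of them vanish. By the third, $P_i$ is linear,
because $u>\zero$. By the first, only variables indexed by $S$ occur in it. By
the second, $P_i(\one)=1$. So $S$ is closed, and $P_S$ is an affine map that
fixes both $q^*_S$ and $\one$. It therefore fixes $q^*_S-\varepsilon u_S$,
which is non-negative for small $\varepsilon>0$. This contradicts (F2).
\end{proof}

\begin{lem}[Squaring]\label{lem:square}
If $\zero<q^*<\one$ and $\zero\le z\le q^*$, then $\N(z)\le q^*$, and for every
$\theta\ge0$,
\[
q^*-z\le\theta(\one-z)\quad\Longrightarrow\quad
q^*-\N(z)\le\theta^2(\one-\N(z)).
\]
\end{lem}

\begin{proof}
Let $R:=(I-B(z))^{-1}\ge0$. By the definition of $\N$, we have
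$(I-B(z))(y-\N(z))=y-P(z)-B(z)(y-z)$ for every $y$. So, by (\ref{eq:taylor}),
\begin{equation}\label{eq:newton}
y-\N(z)=R\,\bigl(y-P(y)+Q(y-z)\bigr).
\end{equation}
Taking $y=q^*$ and then $y=\one$ gives
\[
q^*-\N(z)=R\,Q(q^*-z)\ge\zero
\qquad\text{and}\qquad
\one-\N(z)\ge R\,Q(\one-z).
\]
Finally, $\zero\le q^*-z\le\theta(\one-z)$ implies
$Q(q^*-z)\le\theta^2Q(\one-z)$.
\end{proof}

It remains to bound $q^*$ away from $\one$. Let $\LP(P)$ be the following
system of linear inequalities in unknowns $w_1,\dots,w_n$:
\[
\begin{array}{ll}
w_i\ge1 & \text{for every } i,\\[2pt]
w_i\le w_l+w_m-1 & \text{if } P_i=x_lx_m,\\[2pt]
w_i\le\sum_{l=1}^n p_{i,l}w_l \qquad & \text{if $P_i$ is linear and not leaky.}
\end{array}
\]

\begin{lem}[Gap]\label{lem:gap}
For any PPS in SNF, the following are equivalent:
\[
\text{\rm(a) } q^*<\one;\qquad
\text{\rm(b) } \LP(P)\text{ is feasible};\qquad
\text{\rm(c) } \norm{q^*}\le1-2^{-2|P|}.
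\]
\end{lem}

\begin{proof}
(a)$\Rightarrow$(b). In terms of $u$, the equation $q^*_i=P_i(q^*)$ reads
$u_i=u_l+u_m-u_lu_m$ for a product, and $u_i=\sum_{l=1}^n p_{i,l}u_l$ for a
non-leaky linear $P_i$. Hence $w:=u/(\min_i u_i)^2$ satisfies $\LP(P)$.

(b)$\Rightarrow$(c). Let $w$ be a vertex of the feasible region, and let
$M:=2^{|P|}$. We first check, by the usual determinant estimate, that
$w\le M\one$. Clear denominators in the constraint of each non-leaky linear
$P_i$ by multiplying it by $D_i$, where $D_i$ denotes the product of the
denominators in $P_i$. In the three kinds of constraint, the absolute values of
the coefficients and the constant term now sum to at most $2$, $4$ and $2D_i$,
respectively. By Cramer's rule, each coordinate of $w$ is a quotient of integer
determinants formed from $n$ of the constraints. A determinant is bounded by
the product of the $\ell_1$-norms of its rows, so the coordinate is at most the
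product of these bounds over all the constraints. Index $i$ contributes $8$,
$4D_i$ or $2$ to this product, according as $P_i$ is a product, non-leaky
linear, or leaky. In each case this is at most $2^{s_i}$, because a product has
two exponent bits and a non-leaky $P_i$ has at least one numerator bit. So
$\one\le w\le M\one$.

Now put $z:=\one-w/M^2\ge\zero$. We claim that $P(z)\le z$. In the same three
cases,
\begin{align*}
P_i(z)&=1-\frac{w_l+w_m}{M^2}+\frac{w_lw_m}{M^4}
        \le 1-\frac{w_l+w_m-1}{M^2}\le z_i,\\
P_i(z)&=1-\frac{1}{M^2}\sum_{l=1}^n p_{i,l}w_l\le z_i,\\
P_i(z)&\le P_i(\one)\le1-\frac1{D_i}\le1-\frac1M\le z_i.
\end{align*}
By (F1), $q^*\le z\le(1-M^{-2})\one$, which is (c). Clearly (c) implies (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Put $\theta_k:=\norm{q^*}^{2^k}$. We show by induction on $k$ that
\[
\zero\le x^{(k)}\le q^*,\qquad P(x^{(k)})\ge x^{(k)},\qquad
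q^*-x^{(k)}\le\theta_k(\one-x^{(k)}).
\]
This is clear for $k=0$. If it holds for $k$, then $x^{(k+1)}$ is defined and
$x^{(k+1)}\ge x^{(k)}$, by Lemma \ref{lem:inverse}. Taking $z=x^{(k)}$ and
$y=x^{(k+1)}$ in (\ref{eq:newton}) gives $P(y)-y=Q(y-z)\ge\zero$, and Lemma
\ref{lem:square} gives the remaining inequalities. This proves the first bound.
The second follows because, by Lemma \ref{lem:gap},
\begin{equation}\label{eq:theta}
\theta_{2|P|+r}\le\bigl(1-2^{-2|P|}\bigr)^{2^{2|P|+r}}\le e^{-2^r}.
\end{equation}
\end{proof}

\section{Polynomial time on a Turing machine}\label{sec:turing}

Exact Newton iterates can have exponentially many bits, so we round them as in
\cite{ESY}.

\begin{defn}
The \emph{rounded Newton iterates} with integer parameter $h\ge1$ are
$x^{[0]}:=\zero$ and
\[
x^{[k+1]}_i:=\max\bigl\{0,\;2^{-h}\lfloor 2^h\,\N(x^{[k]})_i\rfloor\bigr\},
\qquad i=1,\dots,n.
\]
\end{defn}

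\begin{thm}[{\bf Main Theorem of Section \ref{sec:turing}}]\label{thm:round}
Let $x=P(x)$ be a PPS in SNF with $\zero<q^*<\one$. Then the rounded iterates
are defined, lie between $\zero$ and $q^*$, and for every integer $r\ge1$
satisfy
\[
\norm{q^*-x^{[2|P|+r]}}\le2^{-2^r}+2^{2|P|+1-h}.
\]
In particular, for $j\ge1$, we have $\norm{q^*-x^{[k]}}\le2^{-j}$ whenever
$h\ge2|P|+j+2$ and $k\ge2|P|+\lceil\log_2(j+1)\rceil$.
\end{thm}

\begin{proof}
Let $0\le\theta<1$. Since $\one-z=u+(q^*-z)$, the inequality
$q^*-z\le\theta(\one-z)$ is equivalent to $q^*-z\le\lambda u$, where
$\lambda=\theta/(1-\theta)$. Squaring $\theta$ replaces $\lambda$ by
\[
f(\lambda):=\frac{\lambda^2}{1+2\lambda},
\qquad\text{and}\qquad
f'(\lambda)=\frac12-\frac{1}{2(1+2\lambda)^2}\le\frac12 .
\]
Put $\lambda_k:=\theta_k/(1-\theta_k)$, so that $\lambda_{k+1}=f(\lambda_k)$,
and put $\eta:=2^{2|P|-h}$. We claim that
\[
\zero\le x^{[k]}\le q^*\qquad\text{and}\qquad
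q^*-x^{[k]}\le(\lambda_k+2\eta)\,u .
\]
For $k=0$ this holds because $q^*\le\theta_0\one$. Assume it for $k$. By Lemmas
\ref{lem:inverse} and \ref{lem:square}, $\N(x^{[k]})$ is defined and
$\zero\le q^*-\N(x^{[k]})\le f(\lambda_k+2\eta)u$. Rounding yields a vector
between $\zero$ and $q^*$. It loses at most $2^{-h}\one$, and
$2^{-h}\one\le\eta u$ by Lemma \ref{lem:gap}. Hence
\[
q^*-x^{[k+1]}\le\bigl(f(\lambda_k+2\eta)+\eta\bigr)u\le(\lambda_{k+1}+2\eta)\,u,
\]
which proves the claim. For $k=2|P|+r$ with $r\ge1$, inequality
(\ref{eq:theta}) gives $\lambda_k\le1/(e^{2^r}-1)\le2^{-2^r}$. Since
$u\le\one$, the theorem follows.
\end{proof}

To handle an arbitrary PPS we must find the coordinates equal to $1$. The next
lemma is due to \cite{EY}; here it is a consequence of Lemma \ref{lem:gap}.

\begin{lem}\label{lem:ones}
Given a PPS in SNF, the variables with $q^*_i=1$ can be found and eliminated in
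polynomial time.
\end{lem}

\begin{proof}
While the current system has a bottom component $S$ for which $\LP(P_S)$ is
infeasible, delete the equations of $S$ and substitute $1$ for its variables.

To see that this is correct, note that $T:=\{i:q^*_i=1\}$ is closed, since
$P_i(q^*)=1$ forces every variable that occurs in $P_i$ to have value $1$. So a
bottom component $S$ is either contained in $T$ or disjoint from it. By (F2)
and Lemma \ref{lem:gap}, $S\subseteq T$ exactly when $\LP(P_S)$ is infeasible.
Thus each substitution is correct, and by (F3) it preserves the rest of the
LFP. The loop cannot stop while $T\neq\emptyset$, because $T$ then contains a
bottom component.

There are at most $n$ rounds, each with at most $n$ linear feasibility tests.
Every coefficient that arises is a sum of coefficients of one original
polynomial, so all the systems have polynomial size.
\end{proof}

We can now prove the theorem stated in the introduction.

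\begin{cor}
Given any PPS $x=P(x)$ and an integer $j\ge1$, a rational vector $v$ with
$\zero\le v\le q^*$ and $\norm{q^*-v}\le 2^{-j}$ can be computed in time
polynomial in $|P|$ and $j$ in the Turing model.
\end{cor}

\begin{proof}
Proposition \ref{prop:snf} and Lemma \ref{lem:ones} find the coordinates of
$q^*$ that equal $0$ or $1$. The others, if any, are coordinates of the LFP of
a PPS $\widehat P$ in SNF, of polynomial size, whose LFP lies strictly between
$\zero$ and $\one$. By Theorem \ref{thm:round}, it suffices to perform
$2|\widehat P|+\lceil\log_2(j+1)\rceil$ rounded Newton steps on $\widehat P$
with $h=2|\widehat P|+j+2$. Each coordinate of each iterate is a multiple of
$2^{-h}$ in $[0,1]$. So each step solves one rational linear system of size
polynomial in $|P|$ and $j$, and takes polynomial time.
\end{proof}

\appendix

\section{Appendix: Proof of Proposition \ref{prop:snf}}

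By repeated squaring, each monomial of degree at least $2$ is computed by a
circuit of binary multiplication gates whose size is linear in the number of
bits of its exponents. Give each gate a new variable and a product equation,
and replace the monomial by the variable of the output gate. The result is a
PPS in SNF of size $O(|P|)$. Its non-negative fixed points are exactly those of
the original system, extended by the values of the gates. This extension is
monotone, so it takes the old LFP to the new one.

Now let $P$ denote the new system, with $n$ variables. For $z\ge\zero$, the
support of $P(z)$ depends only on the support of $z$: we have $P_i(z)>0$
exactly when some term of $P_i$ has all its variables in that support. The
supports of the vectors $P^k(\zero)$ increase with $k$, and once two
consecutive ones agree they never change again. So $n$ rounds of this Boolean
computation give the support of $q^*$. Eliminate the variables outside it,
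using (F3). \qed

\end{document}
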